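\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\begin{document}

\title{Determinantal powers\\ of elementary symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sigma_r(X)$ be the $r$-th elementary symmetric function of the eigenvalues of a Hermitian $n\times n$ matrix $X$. We decide when some power of $\sigma_r$ has a definite determinantal representation. For real $X$ this happens exactly when $r\in\{1,2,n-1,n\}$, and for complex or quaternionic $X$ exactly when $r\in\{1,2,n\}$. For the polynomial $e_3(x_1,\dots,x_n)$ we find all the admissible exponents when $5\le n\le 9$. They are the multiples of $2$ for $n=5,6$, of $12$ for $n=7$, and of $24$ for $n=8,9$. As a consequence we answer a question of Scott and Sokal: the uniform matroid $U_{r,n}$ is quaternionic-unimodular if and only if $\min(r,n-r)\le1$ or $n\le 6$.

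\medskip
\noindent\textbf{Keywords} hyperbolic polynomial $\cdot$ determinantal representation $\cdot$ derivative cone $\cdot$ uniform matroid
\end{abstract}

\section{Introduction}\label{intro}

Every hyperbolic polynomial in three variables is the determinant of a definite symmetric pencil, by the theorem of \citet{HV}. In more variables one can at best hope to represent a power of the polynomial. This is possible for quadratic forms \citep{NT}, but \citet{Br11} showed that it is impossible in general, and \citet{Sa19} showed that it already fails for some cubics. For recent work on cubics see \citet{Ne26}.

After the determinant, the basic hyperbolic polynomials are the elementary symmetric polynomials $e_r(x_1,\dots,x_n)$ and their matrix versions $\sigma_r(X)$, the derivatives of the determinant. Their hyperbolicity cones are spectrahedral. For $e_r$ this is due to \citet{San} when $r=n-1$ and to \citet{Br14} in general. For $\sigma_r$ on real symmetric matrices it is due to \citet{Sa18} when $r=n-1$ and to \citet{Ku21} in general. The general constructions represent the polynomial multiplied by an additional factor. We study whether this factor can be a power of the polynomial itself. In the terminology of \citet{KS}, we ask whether the polynomial is weakly determinantal.

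The polynomial $e_r$ itself has a real symmetric definite representation only for $r\in\{1,n-1,n\}$, cf.\ \citet{COSW,KPV}. \citet{SS} observed that $e_2$ in six variables is a quaternionic determinant, and asked for which $r$ and $n$ the same is true of $e_r$. Two standard tests exclude all powers of a polynomial: the rank inequalities of \citet{Br11} and the sum of squares condition of \citet{KPV}. Neither of them excludes $e_r$, since uniform matroids are representable and their Rayleigh differences are sums of squares \citep{GW}.

We solve the problem completely for $\sigma_r$ over $\R$, $\C$ and $\HH$ (Theorem~\ref{spectral}). In particular no power of $\sigma_r$ is determinantal when $3\le r\le n-2$. The restriction to diagonal matrices behaves differently: the least determinantal power of $e_3$ is the twelfth in seven variables, and the twenty-fourth in eight or nine variables (Theorem~\ref{cubic}). This settles the question of Scott and Sokal (Theorem~\ref{QU}). We do not decide whether every $e_r$ has a determinantal power; the remaining cases are described in Remark~\ref{open}.

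Our method is to remove the variables one after another and to record, at each step, the relations satisfied by the remaining coefficients. That determinantal powers correspond to representations of an algebra given by relations is an idea of \citet{NT}. Here the relations can be solved explicitly.

\medskip
\noindent{\it Plan of the article.} Section~\ref{prelim} contains the notation and a normal form for representations of cubics. The polynomials $\sigma_r$ are treated in Section~\ref{secSpectral}. In Section~\ref{secReduction} we reduce the representations of $e_3^N$ to families of signed partitions and describe the compatible pairs of such partitions. Section~\ref{secCubic} uses this description to prove the divisibility conditions and to construct the representations. The last Section~\ref{secQU} is devoted to quaternionic-unimodular matroids.

\section{Preliminaries on determinantal powers}\label{prelim}

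In this section we fix the notation and prove two general lemmas.

A {\it pencil} is a complex matrix whose entries are linear forms in real variables. Scalars are identified with scalar matrices, and $\N=\{1,2,\dots\}$. We write $[A,B]=AB-BA$ and $\{A,B\}=AB+BA$. The indices $p,q\in\{1,2,3\}$ are read modulo $3$.

\begin{defn}
Let $f$ be a real homogeneous polynomial and let $x^0$ be a point with $f(x^0)>0$. We say that $f^N$ is {\it determinantal} at $x^0$ if $f^N=c\det A$ for some $c>0$ and some Hermitian pencil $A$ with $A(x^0)$ positive definite.
\end{defn}

The point $x^0$ may be moved along any segment on which $f>0$. After a congruence we may suppose that $A(x^0)=1$. A Hermitian representation of $f^N$ gives a real symmetric representation of $f^{2N}$, so the existence of a determinantal power does not depend on which kind of pencil is allowed.

Unless otherwise stated, $x^0$ is $(1,\dots,1)$ for $e_r$ and the identity matrix for $\sigma_r$. We denote by $\cN_{r,n}$ the set of $N\in\N$ for which $e_r(x_1,\dots,x_n)^N$ is determinantal. Direct sums show that $\cN_{r,n}$ is closed under addition.

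The next lemma is the usual invariance under minors and duality, cf.\ \citet{COSW,KS}, with the exponent recorded.

\begin{lem}\label{minors}
For $2\le r\le n-1$ we have $\cN_{r,n}\subset\cN_{r,n-1}\cap\cN_{r-1,n-1}$ and $\cN_{r,n}=\cN_{n-r,n}$.
\end{lem}

\begin{proof}
Let $A=\sum x_iA_i$ represent $e_r^N$, with $\sum A_i=1$. Since $\det(1+tA_i)=(1+tr/n)^N$, each $A_i$ is positive semidefinite of rank $N$. The inclusion follows by setting $x_n=0$, and by applying Part 1 of Lemma~\ref{app} in the Appendix to the variable $x_n$.

Write $A_i=U_i^*U_i$, where $U_i$ has $N$ rows, and stack the $U_i$ into an isometry $U$. Then $A=U^*(\diag(x)\otimes 1_N)U$. By Part 2 of Lemma~\ref{app}, the compression of $\diag(x)\otimes1_N$ to $(\ran U)^\perp$ represents $(x_1\cdots x_n)^Ne_r(1/x)^N=e_{n-r}(x)^N$. This argument is valid for $1\le r\le n-1$, which gives both inclusions.
\end{proof}

\begin{lem}\label{normal}
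Let $m_1,m_2,m_3$ be quadratic forms and let $c$ be a cubic form in variables $y$. Put
\[
f=x_1x_2x_3-m_2(y)x_1-m_3(y)x_2-m_1(y)x_3+c(y).
\]
Then $f^N$ is determinantal at $x=(1,1,1)$, $y=0$ if and only if there are $N\times N$ pencils $B_p(y)$ such that
\begin{equation}\label{Brel}
B_pB_p^*=m_p,\qquad B_1B_2B_3+(B_1B_2B_3)^*=c.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $A$ represents $f^N$ and equals $1$ at the given point. The coefficients of $x_1,x_2,x_3$ have the eigenvalues $1$ and $0$ with multiplicities $N$ and $2N$, and their sum is $1$. We may therefore take them to be the projections on three diagonal blocks. The coefficients of $(x_px_q)^N$ in $\det A$ show that the diagonal blocks do not depend on $y$. Thus
\[
A=\begin{pmatrix}x_1&B_1&B_3^*\\ B_1^*&x_2&B_2\\ B_3&B_2^*&x_3\end{pmatrix}.
\]
The coefficient of $x_1^N$ gives $\det(x_2x_3-B_2B_2^*)=(x_2x_3-m_2)^N$. A Hermitian matrix with a single eigenvalue is scalar, so $B_2B_2^*=m_2$. The same holds for $B_1$ and $B_3$.

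Whenever $B_pB_p^*=m_p$ for all $p$, the Schur complement of the last two blocks gives
\[
\det A=\det\bigl(x_1x_2x_3-m_2x_1-m_3x_2-m_1x_3+B_1B_2B_3+(B_1B_2B_3)^*\bigr).
\]
This equals $f^N$ exactly when the second relation of \eqref{Brel} holds.
\end{proof}

\begin{rem}\label{gauge}
The relations \eqref{Brel} are preserved by $B_p\mapsto g_pB_pg_{p+1}^*$ with $g_p$ unitary. If unitary matrices $U_p$ satisfy $U_1U_2U_3+(U_1U_2U_3)^*=2$, then $U_1U_2U_3=1$, and such a change makes all $U_p$ equal to $1$.
\end{rem}

\section{Derivatives of the determinant}\label{secSpectral}

Let $\F$ be $\R$, $\C$ or $\HH$, and consider $\sigma_r$ on the space of Hermitian $n\times n$ matrices over $\F$. The goal of this section is the following classification.

\begin{thm}\label{spectral}
Let $1\le r\le n$. Some power of $\sigma_r$ is determinantal if and only if $r\in\{1,2,n\}$, or $\F=\R$ and $r=n-1$.
\end{thm}

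The necessity rests on a rigidity property of the real symmetric determinant of order three.

\begin{lem}\label{rigid}
Let $Y$ be a real symmetric $3\times3$ matrix of variables and let $\lambda_1,\lambda_2,\lambda_3,\tau\in\R$. If a power of
\[
\det Y-t^2(\lambda_1Y_{11}+\lambda_2Y_{22}+\lambda_3Y_{33})+2\tau t^3
\]
is determinantal at $Y=1$, $t=0$, then $\tau^2=\lambda_1\lambda_2\lambda_3$.
\end{lem}

\begin{proof}
Put $x_p=Y_{pp}$ and $y_p=Y_{p,p+1}$. Lemma~\ref{normal} applies with $m_p=y_p^2+\lambda_{p+2}t^2$ and $c=2y_1y_2y_3+2\tau t^3$. Since $B_pB_p^*=m_p$, the pencil $B_p$ involves only $y_p$ and $t$. By Remark~\ref{gauge} we may write $B_p=y_p+tJ_p$. Then $J_p^*=-J_p$ and $J_p^2=-\lambda_{p+2}$.

In the second relation of \eqref{Brel}, the coefficients of $y_pt^2$ say that $J_1,J_2,J_3$ anticommute. Hence $J_1J_2J_3$ is Hermitian, and the coefficient of $t^3$ gives $J_1J_2J_3=\tau$. Therefore $\tau^2=-J_1^2J_2^2J_3^2=\lambda_1\lambda_2\lambda_3$.
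\end{proof}

\begin{proof}[Proof (of Theorem~\ref{spectral})]
{\it Part 1: necessity.} Let $3\le r\le n-2$. Restrict a representation of $\sigma_r^N$ to the matrices
\[
X=X_0\oplus s1_{r-3}\oplus0,\qquad X_0=Y\oplus\diag(t,-t).
\]
The pencil is positive definite at every positive definite $X$, hence positive semidefinite at every positive semidefinite $X$. It is definite at $Y=1$, $t=0$, $s=1$, where $\sigma_r=1$. The leading coefficient of $\sigma_r(X)$ in $s$ is $\sigma_3(X_0)=\det Y-t^2\tr Y$. By Part 1 of Lemma~\ref{app} its $N$-th power is determinantal. This contradicts Lemma~\ref{rigid}.

Now let $r=n-1\ge3$ and $\F\ne\R$. We argue in the same way with
\[
X_0=\bigl(Y-t+it(E_{12}-E_{21})\bigr)\oplus(t),
\]
where $E_{12},E_{21}$ are matrix units. Here $\sigma_3(X_0)=\det Y-t^2(Y_{11}+Y_{22}+2Y_{33})+2t^3$, and Lemma~\ref{rigid} would give $1=2$.

{\it Part 2: sufficiency.} The case $r=1$ is clear. So is $r=n$, since the square of a quaternionic (Moore) determinant is the determinant of the associated complex matrix. For $r=2$ we recall the construction of \citet{NT}. In suitable coordinates $\sigma_2=x_0^2-\sum_{i\ge1} x_i^2$, and a power of this form is $\det(x_0+\sum x_i\Gamma_i)$, where the $\Gamma_i$ are anticommuting Hermitian involutions.

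Finally let $\F=\R$ and $r=n-1$. Take anticommuting Hermitian involutions $\Gamma_1,\dots,\Gamma_n$ of size $d$, and stack the $\Gamma_i/\sqrt n$ into an isometry $U$. For real symmetric $Z$ we have $U^*(Z\otimes1_d)U=\frac1n\tr Z$. By Part 2 of Lemma~\ref{app}, the compression of $X\otimes1_d$ to $(\ran U)^\perp$ has the determinant
\[
\bigl(\tfrac1n\det X\,\tr X^{-1}\bigr)^d=\bigl(\tfrac1n\sigma_{n-1}(X)\bigr)^d.\qedhere
\]
\end{proof}

The last construction is a Clifford version of the compression used by \citet{San} for diagonal $X$.

\section{Successive reductions for the cubic $e_3$}\label{secReduction}

In this section we remove first four variables of $e_3$, and then a fifth one. For a vector $y$ of any length put
\[
h(y)=3|y|^2+2e_2(y),\qquad T(y)=e_1(y)|y|^2+e_3(y).
\]

\subsection{Anticommuting pencils}

\begin{pro}\label{first}
Let $n\ge5$. Then $N\in\cN_{3,n}$ if and only if there are skew-Hermitian $N\times N$ pencils $X_p(y)$, $y\in\R^{n-4}$, such that
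\begin{equation}\label{Xrel}
\{X_p,X_q\}=0\quad(p\ne q),\qquad \sum_pX_p^2=-h,\qquad X_1X_2X_3=-T.
\end{equation}
At each coordinate vector $y$ such pencils satisfy $X_1^2=X_2^2=X_3^2=X_1X_2X_3=-1$.
\end{pro}

\begin{proof}
Call the variables $x_1,x_2,x_3,y_0,y$, and write $\hat e_k=e_k(y_0,y)$ and $\eta=y_0+e_1(y)/2$. With $x_p+\hat e_1$ in place of $x_p$, the polynomial $e_3$ has the form of Lemma~\ref{normal}, where
\[
m_p=\hat e_1^{\,2}-\hat e_2=\eta^2+\tfrac14h(y),\qquad
c=2\hat e_1^{\,3}-3\hat e_1\hat e_2+\hat e_3=2\eta^3+\tfrac12h(y)\eta+T(y).
\]
By Remark~\ref{gauge} we may write $B_p=\eta+\frac12\Xi_p(y)$. Compare the powers of $\eta$. The relations \eqref{Brel} say that the $\Xi_p$ are skew-Hermitian and that
\[
\Xi_1^2=\Xi_2^2=\Xi_3^2=(\Xi_1+\Xi_2+\Xi_3)^2=-h,\qquad \Xi_1\Xi_2\Xi_3-\Xi_3\Xi_2\Xi_1=8T.
\]
Substitute $\Xi_p=X_p-X_{p+1}-X_{p+2}$, a linear change of determinant $-4$. The four quadratic equations are equivalent to the first two relations of \eqref{Xrel}. When the $X_p$ anticommute, the left side of the cubic equation is $-8X_1X_2X_3$.

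At a coordinate vector, the matrices $-X_p^2$ commute, are positive semidefinite, and have the sum $3$ and the product $T^2=1$. By the inequality of arithmetic and geometric means they all equal $1$.
\end{proof}

\subsection{Signed partitions}

For Hermitian pencils $\mu_p(z),K_p(z)$ on a space $V$, consider the relations
\begin{gather}
\sum_p\mu_p=e_1(z),\qquad[\mu_p,\mu_q]=0,\label{R1}\\
\sum_p\mu_p^2=|z|^2+e_2(z),\qquad\sum_pK_p^2=|z|^2+\tfrac12e_2(z),\label{R2}\\
K_pK_{p+1}=K_{p+2}\mu_{p+1}-\mu_pK_{p+2},\label{R3}
\end{gather}
and the cubic expression
\begin{equation}\label{defD}
D=(K_3K_1+K_2\mu_2)K_2-(K_2K_3-\mu_1K_1)K_1+(\mu_1\mu_2+K_3^2)\mu_3.
\end{equation}

\begin{defn}
A {\it signed partition} $(P,K)$ of $V$ consists of orthogonal projections $P_1,P_2,P_3$ with the sum $1$ and of Hermitian operators $K_p$ with $K_p^2=P_p$.
\end{defn}

\begin{pro}\label{second}
Let $n\ge5$ and $z\in\R^{n-5}$.
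\begin{enumerate}
\item We have $N\in\cN_{3,n}$ if and only if $N$ is even and there are Hermitian pencils on a space $V$ of dimension $N/2$ which satisfy \eqref{R1}--\eqref{R3} and $D(z)=T(z)$.
\item For such pencils, the coefficients of each variable $z_k$ form a signed partition.
\item If \eqref{R1}--\eqref{R3} hold, then $D(z)$ is Hermitian, commutes with all $\mu_p(z)$ and $K_p(z)$, and is unchanged by a cyclic shift of the indices in \eqref{defD}.
\end{enumerate}
\end{pro}

\begin{proof}
In Proposition~\ref{first} write $y=(w,z)$ and $X_p=wI_p+Y_p(z)$. The $I_p$ are quaternion units, so $\C^N=\C^2\otimes V$ with the $I_p$ acting on $\C^2$. Every operator on $\C^N$ has four components along $1,I_1,I_2,I_3$, and these are operators on $V$. In particular $Y_p=R_{p0}+\sum_qI_qR_{pq}$, where $R_{p0}$ is skew-Hermitian and the $R_{pq}$ are Hermitian.

The terms linear in $w$ of the two quadratic relations \eqref{Xrel} give $R_{p0}=0$, $R_{pq}=-R_{qp}$ for $p\neq q$, and $\sum R_{pp}=e_1(z)$. Thus
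\[
Y_p=I_p\mu_p+I_{p+1}K_{p+2}-I_{p+2}K_{p+1},\qquad\sum_p\mu_p=e_1(z).
\]
The components of the equations $\{Y_p,Y_q\}=0$ are, up to cyclic shifts,
\[
[\mu_1,\mu_2]=0,\qquad\{K_1,K_2\}=\{\mu_2-\mu_1,K_3\},\qquad[K_1,K_2]=[\mu_3,K_3].
\]
Since $\sum\mu_p$ is scalar, the last two are the Hermitian and skew-Hermitian parts of \eqref{R3}. The $I_q$-components of $\sum Y_p^2$ then vanish, and the remaining condition is
\begin{equation}\label{sumsq}
\sum_p\mu_p^2+2\sum_pK_p^2=h(z).
\end{equation}

Assume these quadratic relations, and write $-X_1X_2X_3=\sum_{k=0}^3\Delta_kw^k$. This operator is Hermitian, is invariant under cyclic shifts and commutes with every $X_p$. Hence $[\Delta_{k-1},I_p]=-[\Delta_k,Y_p]$ and $[\Delta_0,Y_p]=0$. So if $\Delta_k$ is scalar, then $\Delta_{k-1}$ reduces to its component along $1$. By direct multiplication, the component of $-X_1X_2X_3$ along $1$ is
\[
w^3+e_1(z)w^2+\Bigl(\sum_{p<q}\mu_p\mu_q+\sum_pK_p^2\Bigr)w+D(z).
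\]
On the other hand $T(w,z)=w^3+e_1(z)w^2+(|z|^2+e_2(z))w+T(z)$. Equality of the coefficients of $w$, together with \eqref{sumsq}, is equivalent to \eqref{R2}. When it holds, $\Delta_3,\Delta_2,\Delta_1$ are scalar and $\Delta_0=D$. This proves Parts 1 and 3.

Let $z$ be a coordinate vector. Then $Y_p^2=-1$, so $-X_p^2=w^2+2w\mu_p+1$. The product of these three operators is $T(w,z)^2=(w+1)^2(w^2+1)^2$. Hence every joint eigenvalue of $(\mu_1,\mu_2,\mu_3)$ is a permutation of $(1,0,0)$. The component of $Y_p^2=-1$ along $1$ reads $\mu_p^2+K_{p+1}^2+K_{p+2}^2=1$. With $\sum K_p^2=1$ this gives $K_p^2=\mu_p$, and Part 2 follows.
\end{proof}

\subsection{Compatible pairs}

Suppose that the coefficients of each $z_k$ form a signed partition. Then the terms in $z_k$ and $z_k^2$ of \eqref{R1}--\eqref{R3} hold automatically. The mixed terms require that any two of the partitions, say $(P,K)$ and $(Q,L)$, satisfy
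\begin{gather}
[P_p,Q_q]=[P_q,Q_p],\qquad\sum_p\{P_p,Q_p\}=1,\label{C1}\\
\sum_p\{K_p,L_p\}=\tfrac12,\label{C2}\\
K_pL_{p+1}+L_pK_{p+1}=K_{p+2}Q_{p+1}+L_{p+2}P_{p+1}-P_pL_{p+2}-Q_pK_{p+2}.\label{C3}
\end{gather}
We then call the two partitions {\it compatible}. This relation is symmetric.

A {\it frame} is a family of six isometries $a_p,b_p:W\to V$ whose ranges are orthogonal and span $V$. For a frame we put
\[
\tilde a_p=\frac{a_p-b_{p+1}}{\sqrt2},\qquad\tilde b_p=\frac{a_{p-1}+b_p}{\sqrt2},\qquad E_p=\ran a_{p+1}\oplus\ran b_{p+2}.
\]

\begin{pro}\label{pairs}
Two signed partitions are compatible if and only if there is a frame such that
\begin{equation}\label{form}
K_p=b_p\kappa_pa_p^*+a_p\kappa_p^*b_p^*,\qquad L_p=\tilde b_p\nu_p\tilde a_p^*+\tilde a_p\nu_p^*\tilde b_p^*,
\end{equation}
where $\kappa_p,\nu_p$ are unitary operators on $W$ and, with $u_p=\kappa_p^*\nu_p$,
\begin{equation}\label{unit}
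u_p=\nu_{p+1}\kappa_{p+1}^*,\qquad u_p+u_p^*=1,\qquad\kappa_1\kappa_2\kappa_3=1.
\end{equation}
In this case $E_p=\ker P_p\cap\ker Q_p$, and the frame can be chosen with $\kappa_1=\kappa_2=\kappa_3=1$.
\end{pro}

\begin{proof}
{\it Part 1: compatible partitions have the form \eqref{form}.} Let $p,q,l$ be distinct. Multiplying \eqref{C1} on both sides by projections we get
\[
P_pQ_qP_l=0,\qquad P_pQ_pP_p=\tfrac12P_p,\qquad Q_pP_pQ_p=\tfrac12Q_p.
\]
Put $S_{pq}=2P_pQ_qP_q$. Since $\sum Q_q=1$, we have $S_{qp}=-S_{pq}^*$. The blocks $(q,q)$ and $(p,l)$ of $Q_q^2=Q_q$ give
\[
S_{pq}^*S_{pq}+S_{lq}^*S_{lq}=P_q,\qquad S_{pq}S_{lq}^*=0.
\]
So the $S_{pq}$ are partial isometries. Write $S_{p,p+1}=a_pb_{p+1}^*$ with isometries $a_p,b_{p+1}$ defined on a space $W_p$. Then $P_p=a_pa_p^*+b_pb_p^*$ and $\sqrt2\,Q_pP_p=\tilde a_pa_p^*+\tilde b_pb_p^*$. Hence $Q_p=2Q_pP_pQ_p=\tilde a_p\tilde a_p^*+\tilde b_p\tilde b_p^*$.

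Next put $F=P_1L_2P_1$ and $G=P_1L_3P_1$. Multiplying \eqref{C3} for $p=1$ and $p=3$ by $P_1$ on both sides, we get $K_1F=-G$ and $GK_1=F$. The adjoint of the second equation gives $K_1F=G$, so $F=G=0$. By symmetry, $P_qL_pP_q=0$ and $Q_qK_pQ_q=0$ whenever $p\ne q$. These equations say that
\[
\tilde a_p^*L_p\tilde a_p=0,\quad\tilde b_p^*L_p\tilde b_p=0,\quad a_p^*K_pa_p=0,\quad b_p^*K_pb_p=0.
\]
This is \eqref{form}, and $\kappa_p,\nu_p$ are unitary because $K_p^2=P_p$ and $L_p^2=Q_p$. In particular the three spaces $W_p$ can be identified.

{\it Part 2: partitions of the form \eqref{form} are compatible exactly when \eqref{unit} holds.} On $E_{p-1}$, in the coordinates given by $(a_p,b_{p+1})$, we have $P_{p-1}=Q_{p-1}=0$ and
\[
P_p=1-P_{p+1}=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad Q_p=1-Q_{p+1}=\frac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
This gives \eqref{C1} and the description of $E_p$. The left side of \eqref{C2} preserves $E_{p-1}$. With $v=\nu_{p+1}\kappa_{p+1}^*$, its matrix there is
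\[
\frac12\begin{pmatrix}u_p+u_p^*&v-u_p\\ v^*-u_p^*&v+v^*\end{pmatrix}.
\]
So \eqref{C2} is equivalent to the first two conditions of \eqref{unit}.

Assume these two conditions. Then $\kappa_1\nu_2=\nu_1\kappa_2$. For an operator $m$ on $W$ write $\langle m\rangle=\frac12(a_3ma_2^*+b_1mb_3^*)$. Substituting \eqref{form} we find
\[
K_1L_2+L_1K_2=-\langle\nu_1\kappa_2\rangle,\quad K_3Q_2-Q_1K_3=-\langle\kappa_3^*\rangle,\quad L_3P_2-P_1L_3=\langle\nu_3^*\rangle.
\]
Now $\kappa_3^*-\nu_3^*=(1-u_3^*)\kappa_3^*=u_3\kappa_3^*=\nu_1\kappa_1^*\kappa_3^*$. Hence \eqref{C3} for $p=1$ is equivalent to $\kappa_1\kappa_2\kappa_3=1$, a condition invariant under cyclic shifts.

Finally, replacing $(a_p,b_{p+1})$ by $(a_pg_p,b_{p+1}g_p)$ with $g_p$ unitary changes $\kappa_p$ into $g_{p-1}^*\kappa_pg_p$. As $\kappa_1\kappa_2\kappa_3=1$, we can make every $\kappa_p$ equal to $1$.
\end{proof}

\section{The determinantal powers of $e_3$}\label{secCubic}

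We can now determine the sets $\cN_{3,n}$ for $5\le n\le 9$.

\begin{thm}\label{cubic}
We have
\[
\cN_{3,5}=\cN_{3,6}=2\N,\qquad\cN_{3,7}=12\N,\qquad\cN_{3,8}=\cN_{3,9}=24\N.
\]
\end{thm}

The proof occupies the next two subsections.

\subsection{Divisibility}

By Proposition~\ref{second}, $N=2\dim V$ is even. For $n=7$ there are two compatible signed partitions, so $N=12\dim W$ by Proposition~\ref{pairs}. For $n\ge8$ there are at least three, and the following lemma shows that $24$ divides $N$.

\begin{lem}\label{three}
If $V$ carries three pairwise compatible signed partitions, then $12$ divides $\dim V$.
\end{lem}

\begin{proof}
Let the partitions be $(P,K)$, $(Q,L)$ and $(Q',L')$. Take frames $a_p,b_p:W\to V$ and $a_p',b_p':W'\to V$ for the two pairs containing $(P,K)$, with $b_p=K_pa_p$ and $b_p'=K_pa_p'$. We must show that $\dim W$ is even. Put
\[
\alpha_p=a_p^*a_p'=b_p^*b_p',\qquad\beta_p=a_p^*b_p'=b_p^*a_p',\qquad\delta=\alpha_1-\alpha_2.
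\]
Then $\alpha_p\alpha_p^*+\beta_p\beta_p^*=1$ and $\alpha_p^*\alpha_p+\beta_p^*\beta_p=1$. With $S_p=a_pb_{p+1}^*$ we have
\begin{align*}
2P_1Q_1&=P_1-S_1+S_3^*,&2Q_2P_2&=S_1+P_2-S_2^*,\\
2P_1Q_2&=a_1a_1^*+S_1,&2Q_1P_2&=b_2b_2^*-S_1,
\end{align*}
and similarly for $Q'$. Therefore the equation $P_1([Q_1,Q_2']+[Q_1',Q_2])P_2=0$ becomes
\[
b_1\beta_3a_2'^*+b_1'\beta_3^*a_2^*=a_1\delta\,b_2'^*+a_1'\delta^*b_2^*.
\]
Multiply it by $a_1^*$ on the left, and by $a_2$ or $b_2$ on the right. We obtain
\begin{equation}\label{ab}
\beta_1\beta_3^*=\delta\beta_2^*,\qquad\alpha_1\alpha_1^*=\alpha_2\alpha_2^*.
\end{equation}
By cyclic symmetry $H=\beta_p\beta_p^*$ does not depend on $p$. Exchanging $Q$ and $Q'$, we see that neither does $H'=\beta_p^*\beta_p$. The operators $H$ and $H'$ have the same eigenvalues with the same multiplicities, and all $\alpha_p,\beta_p$ intertwine them. From now on we restrict these maps to the eigenspaces of one eigenvalue $\lambda\ge0$.

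From $Q_1Q_1'Q_1=\frac12Q_1$ we get $\tilde a_1^*Q_1'\tilde a_1=\frac12$, that is, $(\alpha_1+\alpha_2)(\alpha_1+\alpha_2)^*+\beta_1\beta_1^*=2$. Hence
\[
\alpha_p\alpha_p^*=1-\lambda,\qquad\alpha_p\alpha_q^*+\alpha_q\alpha_p^*=\lambda\quad(p\ne q),\qquad\delta\delta^*=2-3\lambda.
\]
If $\lambda=2/3$, then $\delta=0$ while $\beta_1\beta_3^*$ is invertible, contrary to \eqref{ab}. So $\lambda<2/3$. The $3\times3$ matrix with diagonal entries $1-\lambda$ and other entries $\lambda/2$ is then positive definite. By Part 3 of Lemma~\ref{app}, the eigenspace has even dimension.
\end{proof}

\subsection{Construction of the representations}

By Lemma~\ref{minors} and additivity, it remains to show that $2\in\cN_{3,6}$, $12\in\cN_{3,7}$ and $24\in\cN_{3,9}$. The next lemma reduces the equation $D=T$ to its squarefree terms.

\begin{lem}\label{graded}
Let the coefficients of the variables $z_k$ in $\mu_p,K_p$ form at least two pairwise compatible signed partitions. Suppose that the spaces $E_1,E_2,E_3$ are the same for all pairs. Then
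\begin{equation}\label{DT}
D-T=\tfrac12e_1(z)e_2(z)-e_3(z)-(K_1\mu_3K_1+K_2\mu_3K_2)\qquad\text{on }E_3,
\end{equation}
and $D-T$ contains only monomials $z_kz_lz_m$ with $k,l,m$ distinct.
\end{lem}

\begin{proof}
Use \eqref{R3} to replace $K_3K_1$ and $K_2K_3$ in \eqref{defD}. This gives
\[
D=(e_1(z)-\mu_3)(K_1^2+K_2^2)-K_1\mu_3K_1-K_2\mu_3K_2+(\mu_1\mu_2+K_3^2)\mu_3.
\]
On $E_3$ the operators $\mu_3$ and $K_3$ vanish, so $K_1^2+K_2^2=|z|^2+e_2(z)/2$ there. Formula \eqref{DT} follows.

Let $(P,K)$ and $(Q,L)$ now denote the coefficients of $z_k$ and $z_l$. Since $P_3K_1=P_3K_2=0$, the bracket in \eqref{DT} has no term in $z_k^3$, and its coefficient of $z_k^2z_l$ is $K_1Q_3K_1+K_2Q_3K_2$. By \eqref{form} this equals $\frac12(a_1a_1^*+b_2b_2^*)=\frac12$ on $E_3$. These are also the coefficients of $\frac12e_1e_2-e_3$. By Part 3 of Proposition~\ref{second}, the same argument applies on $E_1$ and $E_2$.
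\end{proof}

\begin{proof}[Proof (of Theorem~\ref{cubic})]
{\it Six variables.} Take $V=\C$, $\mu_1=K_1=z$, and let the other four pencils be zero. The conditions of Proposition~\ref{second} hold, so $2\in\cN_{3,6}$.

{\it Seven variables.} In Proposition~\ref{pairs} take $W=\C$, $\kappa_p=1$ and $\nu_p=e^{i\pi/3}$. There are only two variables $z_k$, so $D=T$ by Lemma~\ref{graded}. Thus $12\in\cN_{3,7}$.

{\it Nine variables.} We use $6\times6$ quaternionic matrices, regarded as complex matrices of size $12$. Let
\[
\omega=\tfrac12(1+\qi+\qj+\qk),\qquad \zeta'=\omega\zeta\bar\omega\quad(\zeta\in\HH).
\]
Then $\omega+\bar\omega=1$, $\omega^3=-1$, $\qi'=\qj$, $\qj'=\qk$ and $\qk'=\qi$. Let $a_p,b_p$ be the six standard columns of $\HH^6$. For a triple $\gamma$ of unit quaternions put
\[
\tilde a_p^\gamma=\frac{a_p\gamma_p-b_{p+1}\gamma_{p+1}}{\sqrt2},\qquad
\tilde b_p^\gamma=\frac{a_{p-1}\gamma_{p-1}+b_p\gamma_p}{\sqrt2},\qquad
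L_p^\gamma=\tilde b_p^\gamma\,\omega\,(\tilde a_p^\gamma)^*+\tilde a_p^\gamma\,\bar\omega\,(\tilde b_p^\gamma)^*.
\]
We define
\[
K_p(z)=z_0(b_pa_p^*+a_pb_p^*)+z_1L_p^{(1,1,1)}+z_2L_p^{(\qj,\qi,1)}+z_3L_p^{(\qk,\qj,1)},
\]
and we obtain $\mu_p(z)$ by replacing each of the four coefficients by its square. This gives four signed partitions, and in each of them the $p$-th projection vanishes on the same space $E_p$.

{\it Step 1: compatibility.} The first partition is compatible with every $L^\gamma$, by Proposition~\ref{pairs} with the frame $a_p\gamma_p,b_p\gamma_p$ and with $\kappa_p=1$, $\nu_p=\omega$.

A diagonal unitary matrix transforms the pair $L^\gamma,L^\theta$ into the pair $L^{(1,1,1)},L^{\bar\gamma\theta}$, the product being taken entrywise. For our three remaining pairs, suitably ordered, $\bar\gamma\theta$ is $(\qj,\qi,1)$, $(\qk,\qj,1)$ or $(\qi,\qk,1)$. These triples are permuted cyclically by the automorphism $\zeta\mapsto\zeta'$, which fixes $\omega$. So it is enough to treat $L^{(1,1,1)}$ and $L^\gamma$ with $\gamma=(\qj,\qi,1)$.

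The entries of $\gamma$ are orthogonal. Hence $s_p=(\gamma_p+\gamma_{p+1})/\sqrt2$, $d_p=(\gamma_p-\gamma_{p+1})/\sqrt2$ and $t_p=\gamma_{p+1}\bar\gamma_p$ are unit quaternions with $t_pd_p=s_p$ and $t_ps_p=-d_p$. In the frame $\hat a_p=\tilde a_p$, $\hat b_{p+1}=\tilde b_{p+1}t_p$ we have
\[
\tilde a_p^\gamma=\frac{\hat a_p-\hat b_{p+1}}{\sqrt2}\,s_p,\qquad\tilde b_{p+1}^\gamma=\frac{\hat a_p+\hat b_{p+1}}{\sqrt2}\,d_p.
\]
So the pair has the form \eqref{form} with $\kappa_p=\bar t_{p-1}\omega$ and $\nu_p=d_{p-1}\omega\bar s_p$. The values are the following.
\[
\begin{array}{c|c|c|c}
p&\kappa_p&2\nu_p&2\bar\kappa_p\nu_p=2\nu_{p+1}\bar\kappa_{p+1}\\\hline
1&-\qj\omega&(-1+\qi-\qj-\qk)\omega&1-\qi-\qj-\qk\\
2&\qk\omega&(1-\qi+\qj+\qk)\omega&1+\qi-\qj+\qk\\
3&\qi\omega&(-1+\qi+\qj+\qk)\omega&1+\qi-\qj+\qk
\end{array}
\]
Moreover $\kappa_1\kappa_2\kappa_3=-\qj\qi\qk\,\omega^3=1$. Thus \eqref{unit} holds, and our pencils satisfy \eqref{R1}--\eqref{R3}.

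{\it Step 2: $D-T$ is scalar.} By Lemma~\ref{graded}, $D-T=\sum_{k<l<m}z_kz_lz_m\Lambda_{klm}$. Set the fourth variable equal to zero and use Part 3 of Proposition~\ref{second}. It follows that the Hermitian quaternionic matrix $\Lambda_{klm}$ commutes with the partitions number $k$ and $l$, which we call $(P,K)$ and $(Q,L)$. By Step 1 this pair, in one of its two orders, has the form \eqref{form} in an orthonormal basis of $\HH^6$. The operators $2P_pQ_qP_p$, $p\ne q$, are the projections on the six basis vectors. So $\Lambda_{klm}$ is real and diagonal in that basis. The operators $K_p$ and $P_pQ_{p+1}P_{p+1}$ connect all six vectors, so $\Lambda_{klm}$ is scalar.

{\it Step 3: one entry of $D-T$.} By Step 2 it suffices to evaluate \eqref{DT} at the vector $b_2\in E_3$. Put $s=z_1+z_2+z_3$ and $\zeta=z_1+z_2\qi+z_3\qj$. Our three triples are $(g',g,1)$ with $g=1,\qi,\qj$, and $g'\bar g=g''$ for these $g$. Hence
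\[
K_1(z)b_2=-\tfrac12\bigl(a_3\bar\zeta'+b_1s\bigr)\omega,\qquad
K_2(z)b_2=a_2\bar\omega\bigl(z_0\omega+\tfrac12\zeta''\bigr)-\tfrac12b_3\bar\omega\bar\zeta.
\]
In the bases $(a_3,b_1)$ of $E_2$ and $(a_2,b_3)$ of $E_1$, the matrices of $\mu_3(z)$ are respectively
\[
\frac12\begin{pmatrix}2z_0+s&-\bar\zeta'\\-\zeta'&s\end{pmatrix},\qquad
\frac12\begin{pmatrix}s&\zeta\\ \bar\zeta&2z_0+s\end{pmatrix}.
\]
We also have
\[
\re(\bar\omega\zeta'')=\tfrac12s,\qquad\re(\bar\omega\zeta'\bar\zeta)=\tfrac12|\zeta|^2,\qquad
\re(\bar\zeta''\zeta'\bar\zeta)=z_1^3+z_2^3+z_3^3+z_1z_2z_3.
\]
Therefore
\begin{align*}
b_2^*K_1\mu_3K_1b_2&=\tfrac14z_0|\zeta|^2+\tfrac18s(s^2-|\zeta|^2),\\
b_2^*K_2\mu_3K_2b_2&=\tfrac12sz_0^2+\tfrac14s^2z_0+\tfrac14s|\zeta|^2-\tfrac14(z_1^3+z_2^3+z_3^3+z_1z_2z_3).
\end{align*}
In the sum of these two polynomials the cubes have the coefficient $0$, and every other cubic monomial in $z_0,\dots,z_3$ has the coefficient $\frac12$. The sum is thus $\frac12e_1(z)e_2(z)-e_3(z)$. So $D=T$ and $24\in\cN_{3,9}$.
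\end{proof}

\begin{rem}\label{open}
By Lemma~\ref{minors}, Theorem~\ref{cubic} also gives the exponents of $e_{n-3}$ for $5\le n\le9$. It shows as well that $\cN_{r,n}\subset12\N$ whenever $3\le r\le n-3$ and $n\ge7$, and that $\cN_{r,n}\subset24\N$ if moreover $n\ge9$. The set $\cN_{r,n}$ is nonempty when $\min(r,n-r)\le2$, by the quadratic case and duality. We have not decided whether it is nonempty for $(r,n)=(3,10)$, for $(r,n)=(4,8)$, or in the larger cases.
\end{rem}

\section{Relations with the quaternionic-unimodular matroids of Scott and Sokal}\label{secQU}

\citet[Section 1.2]{SS} call a matroid of rank $r$ on $n$ elements {\it quaternionic-unimodular} if its basis generating polynomial is the Moore determinant of $B\diag(x)B^*$ for some quaternionic $r\times n$ matrix $B$. A related notion was introduced by \citet{PvZ}. The basis generating polynomial of the uniform matroid $U_{r,n}$ is $e_r(x_1,\dots,x_n)$, and Scott and Sokal ask which of these matroids are quaternionic-unimodular.

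\begin{thm}\label{QU}
The matroid $U_{r,n}$ is quaternionic-unimodular if and only if $\min(r,n-r)\le1$ or $n\le6$.
\end{thm}

\begin{proof}
Let $n\ge7$ and $\min(r,n-r)\ge2$. If $U_{r,n}$ were quaternionic-unimodular, the associated complex pencil would give $2\in\cN_{r,n}$, and so $2\in\cN_{2,7}\cup\cN_{3,7}$ by Lemma~\ref{minors}. Theorem~\ref{cubic} excludes $\cN_{3,7}$. In seven variables $e_2=x_0^2-|x|^2$ in suitable coordinates, with $x\in\R^6$ and base point $(1,0)$. A representation of $e_2^2$ would thus give six anticommuting involutions of size $4$. This is impossible, since they generate a full matrix algebra of size $8$.

Conversely, $U_{r,n}$ is regular when $\min(r,n-r)\le1$. The case of $U_{2,6}$ is in \citet{SS}. In our representation of $e_3^2$ in six variables, the blocks $B_p$ are real combinations of $1,I_1,I_2,I_3$. It therefore comes from a quaternionic $3\times3$ pencil. The Moore determinant of this pencil is $e_3$, and its coefficients are positive semidefinite of rank one. This settles $U_{3,6}$. The other cases with $n\le6$ follow by deletion and duality, since the proof of Lemma~\ref{minors} can be carried out with quaternionic matrices.
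\end{proof}

\section{Appendix}

The following standard facts of linear algebra were used above.

\begin{lem}\label{app}
\begin{enumerate}
\item Let $A(x)$ be a Hermitian pencil and let $C$ be positive semidefinite, with $A(x^0)+C$ positive definite. Let $A_0(x)$ be the compression of $A(x)$ to $\ker C$. Then $A_0(x^0)$ is positive definite, and the leading coefficient of $\det(A(x)+sC)$ in $s$ is a positive multiple of $\det A_0(x)$.
\item If $U,U'$ are isometries with complementary orthogonal ranges and $X$ is invertible, then $\det(U'^*XU')=\det X\,\det(U^*X^{-1}U)$.
\item Let $\alpha_1,\alpha_2,\alpha_3$ be $d\times d$ matrices with $\alpha_p\alpha_q^*+\alpha_q\alpha_p^*=2g_{pq}$, where $(g_{pq})$ is a real positive definite matrix. Then $d$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
For Part 1, write the matrices in blocks along $\ran C\oplus\ker C$. Part 2 is Jacobi's formula for complementary minors. In Part 3, real linear combinations reduce us to the case where $(g_{pq})$ is the identity matrix. Then $\alpha_1\alpha_3^*$ and $\alpha_2\alpha_3^*$ are invertible and anticommute, so taking determinants gives $(-1)^d=1$.
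\end{proof}

\end{document}
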